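# The asymptotic laws of narrow escape in subanalytic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the narrow escape time for every subanalytic family of domains or manifolds, in every dimension, with no assumption on the singularities of the domain or the window. If the mean escape time is finite and unbounded, it is comparable to a rational power of the parameter times rational powers of finitely many iterated logarithms. The same holds for all small eigenvalues. In dimension three, at most three logarithms occur, and a domain given by polynomial inequalities needs the third. For a window at an arbitrary cusp in dimension at least three, we also find the exact leading constant.

## 1. Introduction

Singer, Schuss and Holcman [SSH] found that the mean time for planar Brownian motion to reach a window of size $\varepsilon$ grows like $\log(1/\varepsilon)$ at a smooth point or a corner, and like a power of $1/\varepsilon$ at a cusp. They noted that singularities in three dimensions are much richer, and left them open. The underlying question is which laws the escape time can obey in singular geometry.

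**Previous results.** For smooth boundaries there are rigorous expansions [AKKL, CF, NTT], now in every dimension [CLNSV], and a reduction of eigenvalue asymptotics to capacities [FNO]. Singular geometries have been treated one model at a time: funnels [HS], and slits and tubes [Car, RLL]. Mosca [Mo] computed capacities and Green profiles for horns and certain product singularities. In spectral geometry, Gromov [Gr] bounded the number of small eigenvalues of a semialgebraic set. Dai–Yoshikawa [DY] and Cao [Cao] found their order for holomorphic degenerations of Riemann surfaces and Kähler manifolds. For a general semialgebraic family in $\mathbb R^3$, I know of no earlier result giving even the existence of a growth exponent for the escape time.

**Setting.** "Subanalytic" means globally subanalytic, which includes semialgebraic. A family of sets is subanalytic if its total space is.

Let $(\Omega_\varepsilon,\Gamma_\varepsilon)_{0<\varepsilon<1}$ be a uniformly bounded subanalytic family in $\mathbb R^d$. Here $\Omega_\varepsilon$ is a nonempty $C^1$ submanifold of dimension $n\ge2$, for example an open subset of $\mathbb R^n$. The window $\Gamma_\varepsilon\subset\overline{\Omega_\varepsilon}\setminus\Omega_\varepsilon$ absorbs, and the rest of the boundary reflects.

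Let $\mathsf H_\varepsilon$ be the closure in $H^1(\Omega_\varepsilon)$ of the functions that vanish near $\mathcal H^{n-1}$-almost every point of $\Gamma_\varepsilon$. Put
$$\mathcal D(f)=\int_{\Omega_\varepsilon}|\nabla f|^2,\qquad T(\varepsilon)=\sup_{f\in\mathsf H_\varepsilon}\frac{(\int f)^2}{|\Omega_\varepsilon|\,\mathcal D(f)} .$$
Thus $T$ is the average of the solution of the mixed problem $\Delta u=-1$. It is the mean escape time from a uniform starting point. Let $\lambda_k(\varepsilon)$ be the min–max eigenvalues of $\mathcal D$ on $\mathsf H_\varepsilon$.

Write $L=L_1=\log(1/\varepsilon)$ and $L_{j+1}=\log L_j$. A *log-monomial of depth at most $r$* is a function
$$\varepsilon^{a}L_1^{b_1}\cdots L_r^{b_r},\qquad a,b_1,\dots,b_r\in\mathbb Q .$$
The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that are uniform in small $\varepsilon$ and in all other variables.

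**Theorem A.** *For every such family:*

1. *Either $T=\infty$ for all small $\varepsilon$, or $1+T$ is comparable to a log-monomial.*
2. *For each $k$, either $\lambda_k=0$ for all small $\varepsilon$, or $\min(1,\lambda_k)$ is comparable to a log-monomial.*
3. *These log-monomials have depth at most $1$ if $n=2$, and at most $3$ if $n=3$.*

The domain may degenerate along with the window. Cusps, edges, slits, necks, thin films and all their combinations are covered.

Volumes of subanalytic families always have order $\varepsilon^aL^k$ with $k\in\mathbb N$ [CLR]. Escape times need the larger scale.

**Theorem B.** *There are semialgebraic families of connected domains in $\mathbb R^3$, of volume $\asymp1$, with respectively*
$$T\asymp\varepsilon^{-1}\sqrt{\log(1/\varepsilon)},\qquad T\asymp\varepsilon^{-1}\log\log(1/\varepsilon),\qquad T\asymp\varepsilon^{-1}\log\log\log(1/\varepsilon).$$

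Theorem A gives the order of growth. I do not prove that the ratio to the log-monomial converges in general. For a window at a cusp of a fixed domain, however, there is a universal exact formula.

Let $\Omega\subset\mathbb R^n$ be bounded, open, connected and subanalytic, with $n\ge3$ and $0\in\partial\Omega$. By [CLR],
$$V(r):=|\Omega\cap B_r|\sim c\,r^\alpha|\log r|^k,\qquad \alpha\ge n.$$
Call $0$ a *cusp* if $V(r)=o(r^n)$.

**Theorem C.** *Suppose that either*

- *(I) $0$ is any boundary point, $\Omega_\varepsilon=\Omega\setminus\overline{B_\varepsilon}$ and $\Gamma_\varepsilon=\Omega\cap\partial B_\varepsilon$; or*
- *(II) $0$ is a cusp, $\Omega_\varepsilon=\Omega$ and $\Gamma_\varepsilon=\partial\Omega\cap B_\varepsilon$.*

*Then*
$$T(\varepsilon)\sim\frac{|\Omega|\,\varepsilon^2}{\alpha(\alpha-2)\,V(\varepsilon)} .$$
*The escape time from a uniform starting point, divided by $T$, converges in law to a standard exponential variable.*

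For example, between internally tangent spheres of radii $R_1<R_2$ in $\mathbb R^3$,
$$T\sim \frac{|\Omega|}{2\pi(R_1^{-1}-R_2^{-1})\varepsilon^2}.$$
This is the analogue of the tangent circle formula in [SSH].

**Method.** Lipschitz geometry turns the problem into an electrical network on pieces of $\mathbb Z^n$ (§§4–5). Its vertices are boxes, and their coordinates are the sorted logarithms of their side lengths. We eliminate these coordinates one at a time, shortest side first (§6). Each step is a one-dimensional "ladder" problem (§3), and solving it preserves a class of functions introduced in §2.

## 2. Tame functions

Put $\chi(x)=\log(1+|x|)$. A *term* is a function on $\mathbb R^k$ built from the coordinates and $1$ by rational linear combinations, $\max$ and $\chi$. Terms are Lipschitz. By o-minimality of the real exponential field [W], the sets $\{t:\phi(v,t)\le c\}$ have boundedly many components for a fixed term $\phi$.

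**Lemma 1.** *For each term $\phi(v,M)$ there are a term $g(v)$ and finitely many rationals $q_j$ such that, for $M\ge M_0(v)$,*
$$\phi(v,M)=g(v)+q_0M+q_1\log M+q_2\log\log M+\dots+O(1),$$
*with $O(1)$ uniform in $v$.*

*Proof.* Induct on the construction of $\phi$. For a maximum, compare the vectors $(q_j)$ lexicographically, and take the maximum of the $g$'s if they agree. Applying $\chi$ gives $\chi(g)$ if all $q_j$ vanish. Otherwise it gives the logarithm of the leading iterate of $M$. ∎

The next proof adapts the logarithmic scales of Lion and Rolin [LR].

**Lemma 2.** *Fix $C$ and a finite set $\Phi$ of terms in $(v,t)$. Suppose that $F:[\alpha,\beta]\cap\mathbb Z\to(0,\infty)$ satisfies, for some $v$ and all $t$,*
$$|\log F(t+1)-\log F(t)|\le C,\qquad \min_{\phi\in\Phi}|\log F(t)-\phi(v,t)|\le C .$$
*Then, uniformly in $v,\alpha,\beta,F$:*

*(a) $[\alpha,\beta]$ splits into $O(1)$ intervals, on each of which $\log F=\phi(v,\cdot)+O(1)$ for a single $\phi\in\Phi$.*

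*(b) Each of $\log\max F$ and $\log\sum F$ is within $O(1)$ of a member of a fixed finite set of terms in $(v,\alpha,\beta)$.*

*Proof.* (a) Terms approximating $\log F$ at consecutive integers differ there by at most some constant $C_1$. Cut wherever one of the relations $|\phi-\phi'|\le C_1$ changes truth value. On each resulting interval, any two terms used are linked by a chain of these relations. They therefore differ by at most $|\Phi|C_1$.

(b) Include $\alpha,\beta$ in $v$. We induct on the largest number $r$ of nested $\chi$'s above an occurrence of $t$. Call an expression *prepared* if it has the form
$$P=qt+\Psi\bigl(v,\chi(t-\theta_1),\dots,\chi(t-\theta_k)\bigr),\qquad q\in\mathbb Q,\ k\ge1 .$$
Here the *centres* $\theta_i(v)$ are terms. The term $\Psi$ has nesting less than $r$ in its last $k$ arguments, and is independent of them if $r=0$.

*Zeros.* Let $q\ne0$ and let $t^*$ be a zero of $P$. Since $|\chi(x)-\chi(x')|\le\chi(x-x')$,
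$$P=q(t-t^*)+O(\chi(t-t^*)).\tag{1}$$
Put $g(t)=t-P/q$, and let $\theta_i$ be the centre nearest to $t^*$. By (1),
$$|g(\theta_i)-t^*|\le\tfrac12|\theta_i-t^*|+O(1).$$
Hence $\chi(g(\theta_i)-\theta_l)=\chi(t^*-\theta_l)+O(1)$ for every $l$, and so $t^*=g(g(\theta_i))+O(1)$. Thus $t^*$ is, up to $O(1)$, one of finitely many terms.

*Preparation.* There are finitely many centres and prepared expressions such that, between consecutive centres, each $\phi\in\Phi$ equals one of the expressions up to $O(1)$. To see this, follow the construction of $\phi$. Linear combinations, maxima of expressions with equal slopes $q$, and $\chi(P)$ with $q=0$ are already prepared. If $q\ne0$, then (1) gives $\chi(P)=\chi(t-t^*)+O(1)$. It also determines the sign of $P$ outside a bounded neighbourhood of $t^*$, and in that neighbourhood $P=O(1)$. So adding the approximate zeros as centres handles $\chi$ and the remaining maxima.

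*Summation.* Add as centres $\alpha$, $\beta$ and the approximate zeros of all differences $P-P'$ of nonzero slope. Cut at the centres and at the midpoints between consecutive centres. On a resulting interval let $\theta$ be the nearest centre. Put $y=|t-\theta|\in[0,Y]$, where $Y$ is a term. Then
$$\chi(t-\theta_i)=\max(\chi(y),\chi(\theta-\theta_i))+O(1),$$
so each expression becomes $qy+\psi(v,\chi(y))+O(1)$. Beyond a bounded value of $y$, expressions with different slopes are far apart by (1). So $F$ uses only one slope $q$ there. By (a),
$$\log F(y)-\log F(y')=q(y-y')+O(1+\chi(y-y')).$$

If $q\neq0$ or $Y=O(1)$, the maximum and the sum are comparable to an endpoint value. If $q=0=r$, then $F$ is comparable to a constant, and the sum gains a factor $1+Y$.

If $q=0<r$, then $F$ is comparable to a constant $G(s)$ on each block $s\le\chi(y)<s+1$. Hence
$$\max F\asymp\max G,\qquad \sum F\asymp\sum_{0\le s\le\chi(Y)}e^sG(s).$$
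The induction hypothesis applies to $G(s)$ and $e^sG(s)$. ∎

A *Presburger set* in $\mathbb Z^k$ is a finite Boolean combination of rational linear inequalities and congruences. These sets are closed under projection, and maps with Presburger graph are piecewise affine. By [Cl], each such set is a finite disjoint union of *cells*, built recursively as
$$C_j=\{(v,t):v\in C_{j-1},\ \alpha_j(v)\le t\le\beta_j(v),\ t\equiv c_j \bmod P_j\}.\tag{2}$$
All fibres are nonempty. Each endpoint is either infinite, or is rational affine and belongs to the fibre.

Call a function $F$ from a Presburger set to $[0,\infty]$:

- *steady* if $F(x)\le C_KF(y)$ whenever $|x-y|\le K$, for every $K$;
- *listed* if, wherever $0<F<\infty$, $\log F$ is within $O(1)$ of one of finitely many terms;
- *tame* if it is listed, and steady on each piece of a finite Presburger partition.

**Lemma 3.** *Tame functions are closed under sums, products, reciprocals, maxima, minima and Presburger substitutions. They are closed under summation and supremum over the fibres of a coordinate projection. A tame function of $L$ in an infinite progression in $\mathbb N$ is, on an infinite subprogression, identically $0$, identically $\infty$, or comparable to a log-monomial.*

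*Proof.* The first assertion is immediate. For the second, eliminate one variable at a time, on a cell (2) where $F$ is steady. Fibres over nearby points are at bounded Hausdorff distance, so the result is steady. For finite fibres it is listed by Lemma 2(b).

For infinite fibres, truncate to $|t|\le M$ and let $M\to\infty$. If the limit is positive and finite, one of the listing terms stays bounded along a subsequence. All its $q_j$ in Lemma 1 then vanish, so the limit is listed by $g(v)$.

The last assertion follows from Lemmas 1 and 2(a). ∎

## 3. Ladders

A *network* has a ground vertex, at which all functions vanish, and countably many other vertices, each of finite degree. Its energy is $\mathcal E(F)=\sum c_{xy}(F(x)-F(y))^2$. Its *trace* on a set of vertices is the minimum of the energy over all extensions.

On a finite set $S$, the minimum is attained, by truncation and compactness. The trace is again a network, by star–mesh elimination and exhaustion. It is therefore comparable, with constants depending only on $|S|$, to
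$$\sum_{x,y}C(x,y)(F(x)-F(y))^2,\qquad C(x,y)=\min\{\mathcal E(F):F(x)-F(y)=1\},\tag{3}$$
where $x\neq y$ range over $S$ and the ground.

The next lemma is a version of the maximal spanning tree construction. Given symmetric weights $g_{ab}\ge0$ on $\{0,\dots,N\}$, let $g^*_{ab}$ be the maximum, over paths from $a$ to $b$, of the least weight on the path. Let $w_a\ge0$, with $w_0=\infty$, and let $z_0=0$. For a tree rooted at $0$ with parent map $p$, put
$$y_a=z_a-z_{p(a)},\qquad \tilde w_a=\min(w_a,w_{p(a)}),\qquad\gamma_a=g^*_{a,p(a)}.$$

**Lemma 4.** *For every tree,*
$$\sum_{a\ge1}\tilde w_ay_a^2\lesssim\sum_{a\ge1} w_az_a^2,\qquad \sum_{a\ge1}\gamma_ay_a^2\lesssim\sum g_{ab}(z_a-z_b)^2 .$$
*Both reverse inequalities hold for a tree that depends only on the orderings of the $w$'s and of the $g$'s. The constants depend only on $N$.*

*Proof.* The displayed inequalities follow from Cauchy–Schwarz along paths. For the converse, arrange $w_0\ge w_1\ge\cdots$, and let $p(a)$ maximize $g^*_{ab}$ over $b<a$. Then $z_a$ is a sum of variables $y_c$ with $\tilde w_c\ge w_a$.

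Also, $\gamma_c\ge g^*_{ab}$ for every edge $c$ of the tree path from $a$ to $b$. This follows by induction on $\max(a,b)$: if $a>b$, then $\gamma_a\ge g^*_{ab}$, and hence $p(a)=b$ or $g^*_{p(a),b}\ge g^*_{ab}$. Apply Cauchy–Schwarz again. ∎

Next comes an estimate of Kac–Krein and Muckenhoupt type. Consider
$$\mathcal S(y)=\sum_{0\le t<k}w(t)(y(t+1)-y(t))^2+\sum_{0\le t\le k}\gamma(t)y(t)^2 .$$
Put $R(s,t)=\sum_{s\le i<t}1/w(i)$ and $G(s,t)=\sum_{s\le i\le t}\gamma(i)$. Define
$$\kappa_-=\max_t\min\Bigl(\frac1{R(0,t)},G(0,t)\Bigr),\qquad \kappa_+=\max_t\min\Bigl(\frac1{R(t,k)},G(t,k)\Bigr).$$

**Lemma 5.** *The trace of $\mathcal S$ on $\{0,k\}$ is comparable, with absolute constants, to*
$$\frac{(y(0)-y(k))^2}{R(0,k)}+\kappa_-y(0)^2+\kappa_+y(k)^2 .$$

*Proof.* By continuity, assume all weights are positive. The first summand is at most $\mathcal S$. For each $t$, some $i\le t$ has $y(i)^2\le\mathcal S/G(0,t)$, while $(y(0)-y(i))^2\le R(0,t)\mathcal S$. This bounds the second summand. The third is symmetric.

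Conversely, if $R(0,k)G(0,k)\le1$, interpolate linearly in resistance and note that $\kappa_\pm=G(0,k)$. Otherwise take the first $t$ with $R(0,t)G(0,t)>1$. Interpolate from $y(0)$ at $0$ to zero at $t$, and continue by zero. This costs at most
$$y(0)^2\bigl(1/R(0,t)+G(0,t-1)\bigr)\le2\kappa_-y(0)^2.$$
Add the corresponding function from the other end. ∎

A *tame ladder* is a Presburger family of networks, with parameter $v$, satisfying the following conditions.

- The vertices form boundedly many *rails*. Each rail is an interval of integer *heights* $t$ in a fixed arithmetic progression.
- Each edge goes to the ground or joins heights at bounded distance. Conductances are tame in $v$ and the endpoints.
- Each rail carries a positive, finite, steady, tame weight $w(v,t)$. Its consecutive vertices are joined with conductance $\asymp w$.
- Every edge between different heights has conductance $\lesssim w$ at both endpoints.

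**Proposition 6.** *In a tame ladder, $C(x,y)$ is a tame function of $(v,x,y)$.*

*Proof.* Choose a large common multiple $P$ of all moduli in cell decompositions on which the data are steady. Split each rail into residue classes modulo $P$, and join consecutive vertices of each class with conductance $w$. This changes the energy by a bounded factor. Index the new rails by $\tau=\lfloor t/P\rfloor$.

Replace each old edge from $(a,\tau)$ to $(b,\tau+1)$ by an edge from $(a,\tau)$ to $(b,\tau)$. If necessary, first prolong rail $b$ by one dangling vertex. The rail edge dominates the moved edge, so this also changes the energy by a bounded factor.

Give missing edges weight zero, and let $F_0=0$ represent the ground. The energy is now
$$\sum_\tau\Bigl[\sum_aw_a(\tau)(F_a(\tau+1)-F_a(\tau))^2+\sum_{a,b}g_{ab}(\tau)(F_a(\tau)-F_b(\tau))^2\Bigr].\tag{4}$$
The weights are tame. For fixed $v$, each is steady on each of $O(1)$ intervals covering $\mathbb Z$.

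Take any cuts $\tau_0<\dots<\tau_k$ that include the heights of $x,y$. Take any rooted tree on each interval. With the notation of Lemma 4 on each interval, put
$$\mathcal Q=\sum_{i,a}\ \sum_{\tau_{i-1}\le\tau<\tau_i}\bigl[\tilde w_a(\tau)(y_a(\tau+1)-y_a(\tau))^2+\gamma_a(\tau)y_a(\tau)^2\bigr].$$
Always $\mathcal Q\lesssim\mathcal E$. By Lemma 2(a) and o-minimality, boundedly many cuts suffice to fix the ordering of all weights, up to bounded factors, on each interval. For such *good* cuts and suitable trees, Lemma 4 makes $\mathcal Q$ comparable to the part of (4) with $\tau_0\le\tau<\tau_k$. Exhausting the ladder gives
$$C(x,y)\asymp\sup_{k\le k_0,\ \text{cuts, trees}}\ \min\{\mathcal Q:F(x)-F(y)=1\}.\tag{5}$$

With the values at the cuts fixed, the minimization splits into scalar problems. By Lemmas 3 and 5, it leaves a form comparable to $\sum\kappa_l\Lambda_l^2$. The coefficients $\kappa_l$ are tame in $v$ and the cuts. The $\Lambda_l$ come from a fixed finite set of linear forms in the values at the cuts. For fixed linear forms,
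$$\min\Bigl\{\sum\kappa_l\Lambda_l^2:\Lambda=1\Bigr\}\asymp\max_{S:\ \Lambda\in\operatorname{span}(\Lambda_l)_{l\in S}}\ \min_{l\in S}\kappa_l .\tag{6}$$
The lower bound is Cauchy–Schwarz. For the upper bound, the forms whose coefficients exceed the right side do not span $\Lambda$. So one of finitely many fixed vectors annihilates them and has $\Lambda=1$.

Lemma 3 now shows that (5) is tame. ∎

## 4. A geometric normal form

All sets, functions and maps in this section are subanalytic families, and $\varepsilon$ is small. We use three known theorems. Write $x=(x',x_d)$.

- **Preparation** [LR]. On each piece of a finite partition, a nonnegative function is comparable to $a(x')|x_d-\theta(x')|^q$, with $q\in\mathbb Q$ and $x_d-\theta$ of constant sign. The functions $a,\theta$ may depend on $\varepsilon$.
- **Lipschitz cells** [P]. Up to a nowhere dense set, an open set is a finite union of sets which, after permuting coordinates, have the form $\{x'\in D,\ \xi(x')<x_d<\xi'(x')\}$. Here $\xi,\xi'$ are uniformly Lipschitz or infinite. For families, apply [P] over the real closed field of subanalytic germs in $\varepsilon$.
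- **Regular vectors** [V2, Theorem 2.2]. A uniformly bi-Lipschitz family of homeomorphisms of $\mathbb R^d$ sends any given nowhere dense family into the graphs of finitely many uniformly Lipschitz functions $\zeta_1\le\zeta_2\le\cdots$ on $\mathbb R^{d-1}$.

The next two statements follow the method of Valette's Lipschitz triangulations [V1]. We prove them because we need constants uniform in $\varepsilon$.

**Lemma 7.** *For a nonnegative function $f$ there are closed nowhere dense sets $W_j\subset Z$ with the following property. On each component of $\mathbb R^d\setminus Z$, either $f=0$, or $f$ is comparable to one of finitely many expressions $\varepsilon^{q_0}\prod_j\operatorname{dist}(x,W_j)^{q_j}$ with rational exponents.*

*Proof.* For $d=0$ this is Puiseux's theorem. In general, prepare $f$ in each coordinate direction, take a common refinement, and split its open pieces into Lipschitz cells.

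On such a cell, $f\asymp a(x')|x_d-\theta|^q$ with, say, $\theta\le\xi$. Then
$$x_d-\theta\asymp\max(x_d-\xi,\ \xi-\theta).$$
The first entry is comparable to the distance to the graph of a Lipschitz extension of $\xi$. Apply induction to $a$ and $\xi-\theta$, and split according to which entry is larger. Put the boundaries of all pieces, and the discarded nowhere dense sets, into $Z$. ∎

A *tower* consists, for each $i\le d$, of uniformly bounded, uniformly Lipschitz functions $\xi_{i,0}\le\dots\le\xi_{i,p}$ on $\mathbb R^{i-1}$. A *stratum* is a nonempty set obtained by prescribing, for each $i$, either a wall $x_i=\xi_{i,k}(x_{<i})$ or a band $\xi_{i,k-1}<x_i<\xi_{i,k}$.

We require each *width* $\xi_{i,k}-\xi_{i,k-1}$ to be everywhere positive or identically zero on each stratum of $\mathbb R^{i-1}$. Distinct strata are then disjoint. Each is parametrized by its band coordinates
$$s_i=\frac{x_i-\xi_{i,k-1}}{\xi_{i,k}-\xi_{i,k-1}}\in(0,1),\qquad\text{or}\qquad u_i=\log\frac{s_i}{1-s_i}\in\mathbb R .$$

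A function is *tropical* on a stratum if it is zero or comparable to $e^{\eta(L,u)}$, where $\eta$ is continuous, positively homogeneous and rational piecewise linear. Tropical functions are closed under sums, products and minima, and under rational powers where defined.

**Proposition 8.** *Take a ball, finitely many sets and finitely many nonnegative functions. After a uniformly bi-Lipschitz change of coordinates, there is a tower whose strata cover the image of the ball, such that:*

- *each stratum is contained in or disjoint from each given set;*
- *all given functions and all widths are tropical on each stratum.*

*The combinatorial data and the functions $\eta$ do not depend on small $\varepsilon$.*

*Proof.* Induct on $d$, starting from Puiseux's theorem. Apply the regular vector theorem to the boundaries of the given sets and to the sets $Z$ of Lemma 7. After a translation, the image of the ball lies in a fixed cube $(-R,R)^d$. Define the walls $\xi_k$ by truncating the $\zeta_k$ to $[-R,R]$ and adding the constants $\pm R$.

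For a set $W$ of Lemma 7, put $W^l=\{x':(x',\zeta_l(x'))\in W\}$. Since the graphs are Lipschitz,
$$\operatorname{dist}(x,W)\asymp\min_{l:\,W^l\ne\emptyset}\bigl(|x_d-\zeta_l(x')|+\operatorname{dist}(x',W^l)\bigr).$$
On the band $x_d=\xi_{k-1}+sh$ of width $h$, the quantity $|x_d-\zeta_l|$ equals
$$sh+|\xi_{k-1}-\zeta_l|\qquad\text{or}\qquad(1-s)h+|\xi_k-\zeta_l|.$$

Apply the induction hypothesis in $\mathbb R^{d-1}$. As functions, take the widths, the $|\xi_k-\zeta_l|$, the distances to the $W^l$, and the restrictions of the given functions to the walls. As sets, take the projections of the intersections of the given sets with each wall and band. The resulting change of $x'$ keeps the walls uniformly Lipschitz.

The conclusions on wall strata are immediate. A band stratum is connected and avoids $Z$ and the boundaries of the given sets. Since $s$ and $1-s$ are tropical, Lemma 7 and the formulas above give the conclusions there too. The finitely many choices involved are subanalytic in $\varepsilon$, hence constant near $0$. ∎

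## 5. From the manifold to a lattice network

Apply Proposition 8 to $\Omega=\Omega_\varepsilon$, $\Gamma=\Gamma_\varepsilon$ and a ball containing $\overline\Omega$. The change of coordinates alters volumes and energies by bounded factors, so we suppress it.

Call the $n$-dimensional strata in $\Omega$ *cubes*, and the $(n-1)$-dimensional strata in $\Omega\cup\Gamma$ *facets*. The smaller strata lie in a closed $\mathcal H^{n-1}$-null set. Such a set is removable for $H^1$, because almost every coordinate line in a chart misses it.

### The metric

Number the band coordinates of a cube $u_1,\dots,u_n$ in order. Their widths satisfy $h_i\asymp e^{\eta_i(L,u_{<i})}$.

The walls are Lipschitz. So $h_i\,ds_i$ differs from the differential of the corresponding ambient coordinate by a bounded combination of earlier differentials. The differential of a wall coordinate is itself such a combination. Since $ds\asymp e^{-|u|}du$, the metric is comparable to
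$$\sum_ie^{2\ell_i}du_i^2,\qquad \ell_i=\eta_i(L,u_{<i})-|u_i| .\tag{7}$$
Boundedness and homogeneity give $\ell_i\le0$.

The key property is that moving along a side does not change any longer side:
$$\text{on }\{\ell_j>\ell_i\},\ \ \ell_j\text{ is locally independent of }u_i .\tag{8}$$
This is clear for $j<i$. For $j>i$, suppose that $\eta_j$ has nonzero $u_i$-slope on an open cone of linearity. Far out along a ray in that cone, a large fixed change of $u_i$ changes $h_j$ by a factor of at least $2$. It moves the point by $O(e^{\ell_i})$. Since $h_j$ is Lipschitz, $h_j\lesssim e^{\ell_i}$. Homogeneity gives $\ell_j\le\eta_j\le\ell_i$ on the cone, which proves (8).

### The network

Choose an integer $q$ such that the functions $\eta_i$ of all strata are integer valued when $L$ and all $u_j$ lie in $q\mathbb Z$. Replace $L$ by a point of $q\mathbb N$ at bounded distance from $\log(1/\varepsilon)$. This preserves (7).

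The vertex set $X$ has one copy of $(q\mathbb Z)^n$ for each cube. The vertex $x$ at $u$ represents the box $u+[0,q)^n$, whose volume is comparable to
$$m(x)=e^{\ell_1+\dots+\ell_n}.$$
Join $u$ to $u+qe_i$ with conductance $me^{-2\ell_i}$.

It remains to encode the facets. The $s$-parametrization of a cube extends continuously to $[0,1]^n$ and maps each open face onto a stratum. So a facet $\Phi$ meeting the closure of the cube is the image of exactly one face $u_i=\pm\infty$. The other $u_j$ are the coordinates of $\Phi$. They are given by the same formulas in every adjacent cube, and are locally Lipschitz near $\Phi$.

Along a ray towards $\Phi$, the other widths tend to the positive widths of $\Phi$. Hence each $\ell_j$ with $j\ne i$ is eventually constant along the ray. By homogeneity, its eventual value is exactly the corresponding function $\ell_j^\Phi$ of the facet.

Fix a lattice point of $\Phi$. It determines one lattice ray in each adjacent cube. Let $\ell^*$ be the minimum of the $\ell_j^\Phi$ and of the values $\eta_i$ for these rays. The *tail* of a ray is its part where $\ell_i<\ell^*$, and the first vertex of the tail is its *root*.

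By (8), $\ell_j=\ell_j^\Phi$ on the whole tail. In particular, $\ell_i$ is strictly the smallest side there, and $u_i\neq0$. So distinct tails are disjoint. The conductances along a tail grow geometrically, starting from a value comparable to
$$c^*=\exp\Bigl(\sum_j\ell_j^\Phi-\ell^*\Bigr).$$
If $\Phi\subset\Omega$, join the roots to each other with conductance $c^*$. If $\Phi\subset\Gamma$, join each root to the ground with conductance $c^*$.

Let $\mathcal E$ be the resulting energy. Let $F^\flat$ be the step function equal to $F(x)$ on the box of $x$.

**Lemma 9.** *(a) If $F$ is the family of $du$-averages of $f\in\mathsf H_\varepsilon$ over the boxes, then*
$$\mathcal E(F)+\|f-F^\flat\|_2^2\lesssim\mathcal D(f).$$

*(b) For each $F\in\ell^2(m)$ of finite energy there is $f\in\mathsf H_\varepsilon$ with*
$$\mathcal D(f)+\|f-F^\flat\|_2^2\lesssim\mathcal E(F).$$

*Proof.* (a) By (7), the energy on a box is comparable to $\sum_ime^{-2\ell_i}\int|\partial_if|^2du$. Integrating along coordinate lines bounds the lattice edges. The Poincaré inequality in $u$, together with $\ell_i\le0$, bounds the $L^2$ error.

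Along a tail, $F$ tends to the average of the trace of $f$ over a box of the facet. The tail has resistance $O(1/c^*)$. The traces agree on facets in $\Omega$ and vanish on facets in $\Gamma$. This bounds the root edges.

(b) On each group of tails, replace $F$ by its value at one of the roots, or by $0$ if $\Phi\subset\Gamma$. Call the result $\tilde F$. On a tail, $c^*\sup|F-\tilde F|^2$ is bounded by a constant times the energy of $F$ in that tail and its root edges. The total mass of a tail is $O(c^*)$, and so is the total conductance of the edges leaving it. Hence
$$\mathcal E(\tilde F)+\sum m(F-\tilde F)^2\lesssim\mathcal E(F).$$

Let $f$ be the multilinear interpolation of $\tilde F$ in $u$. On each box, $\partial_if$ is a convex combination of difference quotients in direction $i$. This gives the required bounds. Near a point of a facet, $f$ is a single locally Lipschitz function of the facet coordinates, and it is zero if the facet lies in $\Gamma$. Removability gives $f\in\mathsf H_\varepsilon$. ∎

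### Sorted coordinates

Let $\rho_1\ge\dots\ge\rho_n$ be the $\ell_i$ in decreasing order, and put $\rho_0=0$. The network is a Presburger family in $L$ with bounded degree. Its conductances are exponentials of Presburger functions, and $\rho$ changes boundedly along edges. It has two further properties.

**(N1)** *If $\rho_j(x)\ne\rho_j(y)$, an edge $xy$ has conductance $\lesssim m(x)e^{-2\rho_j(x)}$.*

Indeed, if $\ell_i<\rho_j$ throughout a lattice edge in direction $i$, then $\rho_j$ is constant on it by (8). An edge between roots preserves $\rho_1,\dots,\rho_{n-1}$ and has conductance $\asymp me^{-2\rho_n}$.

Divide the $(L,u)$-space of each cube into finitely many closed, full-dimensional rational convex cones on which the $\ell_i$ are linear and have a fixed order. Call these cones *chambers*.

**(N2)** *On a chamber, $(L,u)\mapsto(L,\rho)$ is linear and invertible. Suppose that $x,y$ lie in one chamber, $|\rho(x)-\rho(y)|=O(1)$, and $\rho_{<j}(x)=\rho_{<j}(y)$. Then they are joined by $O(1)$ edges of conductance $\gtrsim m(x)e^{-2\rho_j(x)}$.*

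To see this, write $\rho_k=\ell_{i_k}$. The $\ell_i$ are distinct linear forms, so their order is strict in the interior of the chamber. By (8), $\rho_k$ depends only on $L,u_{i_1},\dots,u_{i_k}$, and its coefficient on $u_{i_k}$ is $\pm1$. Thus $x$ and $y$ differ boundedly, and only in the directions $i_k$ with $k\ge j$.

## 6. Reduction to a finite network

Partition $X$ by chambers, and then into cells (2) in the coordinates $(L,\rho_1,\dots,\rho_n)$. Restrict $L$ to an infinite progression on which the same cells $X_1,\dots,X_N$ are nonempty. This is allowed because $L$ need only be within bounded distance of $\log(1/\varepsilon)$.

### Hubs

On a cell, let $\mu_j(L,\rho_1,\dots,\rho_j)$ be the sum of $m$ over the remaining coordinates. We claim that
$$\mu_j\asymp e^{A}\prod_i(1+A_i),\tag{9}$$
with $A,A_i$ rational affine and $A_i\ge0$ on the projected cell.

This holds for $j=n$. Assume it for $j$, and consider a fibre $\alpha\le t=\rho_j\le\beta$. Define its *hub* $t^*$ as follows:

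- $t^*=\beta$ if the $t$-slope of $A$ is positive;
- $t^*=\alpha$ if it is negative;
- $t^*$ is the last point of the fibre not above $(\alpha+\beta)/2$ if it is zero.

In the last two cases $\alpha$ is finite, because the total mass is finite.

If the slope is nonzero, the sum over the fibre is comparable to $\mu_j(t^*)$. If it is zero, the sum is comparable to $(1+\beta-\alpha)\mu_j(t^*)$. This is because a nonnegative affine function is at most twice its midpoint value, and is at least half that value on the middle half of the interval. This proves (9) for $j-1$.

The same observations show that, for every $t$ in the fibre,
$$\sum_{t':\ t\text{ between }t'\text{ and }t^*}\mu_j(t')\lesssim(1+\beta-t)\mu_j(t)\le e^{\rho_{j-1}-t}\mu_j(t).\tag{10}$$
For nonzero slope the sum decays geometrically. For zero slope it has $O(1+\beta-t)$ terms, each $O(\mu_j(t))$.

Define $\pi_j:X\to X$ by keeping the cell and $\rho_1,\dots,\rho_j$, and replacing the later coordinates successively by hubs. Put $X^j=\pi_j(X)$. Then $X^n=X$, while $X^0$ has $N$ points.

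For $x\in X^j$, let $x^+\in X^j$ be the next point in its $\rho_j$-fibre, if there is one. Define
$$\mathcal R_j=\sum_{x\in X^j}\mu_j(x)e^{-2\rho_j(x)}(F(x^+)-F(x))^2,$$
$$\mathcal P_j=\sum_{x\in X}m(x)e^{-2\rho_j(x)}(F(x)-F(\pi_jx))^2 .$$

**Lemma 10.** *We have $\mathcal P_j\lesssim\sum_{k>j}\mathcal R_k$ and $\mathcal R_j\lesssim\mathcal E$.*

*Proof.* On a $\rho_j$-fibre put $b=\rho_{j-1}$. All heights are at most $b$, so Cauchy–Schwarz gives
$$(F(t')-F(t^*))^2\lesssim\sum e^{b-t}(F(t^+)-F(t))^2,$$
where the sum is over the steps between $t'$ and $t^*$. Multiply by $e^{-2b}\mu_j(t')$, sum over $t'$, and use (10). Since also $e^{-2\rho_{j-1}}\le e^{-2\rho_j}$, we obtain
$$\mathcal P_{j-1}\lesssim\mathcal P_j+\mathcal R_j.$$

The endpoints in (2) are affine. So every $z\in\pi_j^{-1}(x)$ is within bounded distance of some $z'\in\pi_j^{-1}(x^+)$. Compare $F$ along $x,z,z',x^+$, multiply by $m(z)e^{-2\rho_j(z)}$, and sum. By (N2),
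$$\mathcal R_j\lesssim\mathcal E+\mathcal P_j.$$
Both claims follow by downward induction from $\mathcal P_n=0$. ∎

### Elimination

The *type* of an edge is the first index $j$ at which its endpoints have different $\rho_j$. Ground edges, and edges with no such index, have type $n$. Put
$$\mathcal E_j=\mathcal R_j+\sum_{xy\text{ of type }j}c_{xy}\bigl(F(\pi_jx)-F(\pi_jy)\bigr)^2 .$$
By (N1), the error made in moving the endpoints of type $j$ edges by $\pi_j$ is controlled by $\mathcal P_j$. Lemma 10 therefore gives
$$\mathcal E\asymp\mathcal E_1+\dots+\mathcal E_n.\tag{11}$$
The form $\mathcal E_j$ involves only $X^j$. Its conductances are tame by Lemma 3.

We claim that the trace $\mathcal T_j$ of $\sum_{k>j}\mathcal E_k$ on $X^j$ is comparable to a network with tame conductances, whose edges go to the ground or join vertices with the same $\rho_1,\dots,\rho_j$.

This holds for $\mathcal T_n=0$. Suppose it holds for $j$. Then $\mathcal E_j+\mathcal T_j$ splits into networks indexed by $v=(L,\rho_{<j})$, which share only the ground. They form a tame ladder with height $\rho_j$ and rail weight $w=\mu_je^{-2\rho_j}$. Indeed, $\mathcal R_j$ supplies the rails, (N1) bounds the edges between different heights, and $\mathcal T_j$ has no such edges.

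The hubs of the rails are exactly the points of $X^{j-1}$. Proposition 6 and (3) prove the claim for $j-1$.

Thus the trace of $\mathcal E$ on $X^0$ is comparable to
$$\mathcal T(z)=\sum_{0\le a<b\le N}g_{ab}(z_a-z_b)^2,\qquad z_0=0 .$$
By Lemma 3, after passing to a subprogression, each $g_{ab}$ can be taken to be zero or a log-monomial.

### Proof of Theorem A(1) and (2)

Let $\Omega^a$ be the union of the boxes in $X_a$. By (9), its volume $m_a$ is comparable to a log-monomial of depth at most one. Write $\hat z=\sum z_a1_{\Omega^a}$.

Lemma 9, the bound $\mathcal P_0\lesssim\mathcal E$ and the trace comparison give maps $f\mapsto z$ and $z\mapsto f$ between $\mathsf H_\varepsilon$ and $\mathbb R^N$. They satisfy, respectively,
$$\mathcal T(z)+\|f-\hat z\|_2^2\lesssim\mathcal D(f),\qquad\mathcal D(f)+\|f-\hat z\|_2^2\lesssim\mathcal T(z).\tag{12}$$
The first map is linear. Make the second linear by choosing it on a basis that diagonalizes $\mathcal T$.

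Since $|\int(f-\hat z)|^2\le|\Omega|\,\|f-\hat z\|_2^2$, we get
$$1+T\asymp1+\sup_z\frac{(\sum m_az_a)^2}{|\Omega|\,\mathcal T(z)}\asymp1+\max_a\frac{m_a^2}{|\Omega|\,g^*_{a0}} .\tag{13}$$
The last step uses $\mathcal T(|z|)\le\mathcal T(z)$ and (6). Log-monomials form a group that is totally ordered by growth, so (13) proves part (1).

By (12) and min–max, $\min(1,\lambda_k)\asymp\min(1,\lambda_k^*)$. Here $\lambda^*_k$ are the eigenvalues of $\mathcal T$ relative to $\sum m_az_a^2$, with $\lambda_k^*=\infty$ for $k>N$. Apply Lemma 4 with $w_a=m_a$. It shows that these eigenvalues are comparable to the numbers $\gamma_a/m_a$ in increasing order. This proves part (2). ∎

## 7. Dimensions two and three

To prove Theorem A(3), it suffices to bound the depth of the $g_{ab}$.

For good cuts, (6) shows that a nonzero effective conductance is comparable to one of the coefficients of Lemma 5. On an unbounded interval only the coefficient $\kappa$ at the finite end matters, since the other end is free.

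Partial sums of steady weights have bounded successive ratios. So each nonzero coefficient is comparable to one of the following:

- a weight at a cut;
- $G$ or $1/R$ over a whole interval;
- a *crossing value* $G\asymp1/R$, where both sums run from a cut to a common point.

**Exponential weights.** Suppose that all weights are comparable to exponentials of affine functions on Presburger pieces. Good cuts can then be chosen Presburger. A sum of $h$ terms starting at a cut is comparable to $e^{A(v)}$ times $1$, $h$ or $e^{qh}$, where $A$ is affine and $q>0$.

If an $h$-sum crosses an $e^{qh}$-sum, then $he^{qh}\asymp e^{A'}$, so $h\asymp1+|A'|$. Every other crossing has value comparable to the exponential of an affine function. Hence each nonzero output is comparable to one of finitely many functions
$$e^{A}(1+|A'|)^k,\qquad k\in\{0,\pm1\},\quad A,A'\text{ affine}.\tag{14}$$
If no weight has slope zero in the height, then $k=0$ and all case distinctions are Presburger. In that case the outputs are again exponential on Presburger pieces.

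At level $n$, every conductance is comparable to some $me^{-2\rho_i}$, which has slope $\pm1$ in $\rho_n$. So all weights at level $n-1$ are exponential, and its outputs have the form (14). This settles $n=2$.

**The last ladder for $n=3$.** Its weights, including those in $\mathcal E_1$, are listed by functions (14) of $(L,t)$. Its rail weights are $O(e^t)$. Deleting the heights below $-KL$ therefore changes an effective conductance by $O(\varepsilon^K)$. The nonzero conductances are already known to be log-monomials, so for large $K$ we may delete these heights.

Cut at the Presburger endpoints, the hubs and the zeros of the $A'$, and then at midpoints. On each interval let $y-1$ be the distance to the nearest of the original cuts. Then $1\le y\lesssim L$. Each weight is listed by functions $e^{aL+qy}\omega$ with $\omega\in\{1,y^{\pm1},L^{\pm1}\}$.

The remaining good cuts occur where two such functions have a fixed ratio. Solving that equation shows that every cut satisfies
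$$y=aL+bL_2+cL_3+O(1),\qquad y\asymp1,\ L_2\ \text{ or }\ L.\tag{15}$$

Let $\mathcal M_r$ be the class of functions comparable to a monomial of depth at most $r$ with real exponents. The weights have the form $Me^{qy}y^k$ with $M\in\mathcal M_1$. At a cut, both $e^y$ and the weights belong to $\mathcal M_2$.

Consider a coefficient whose sums run from a cut $y_0$ to $y$, where $y$ is a cut or a crossing point. Passing to a subsequence of $L$ leaves two cases.

*Case 1: $y\asymp y_0$.* The factors $y^k$ are constant up to bounded factors, so the exponential calculation applies. It gives $M(1+|\log M'|)^k$ with $M,M'\in\mathcal M_2$. This lies in $\mathcal M_3$.

*Case 2: $\Lambda=|\log(y/y_0)|\to\infty$.* Each sum has one of three types:

- (i) it is dominated at $y_0$, and lies in $\mathcal M_2$;
- (ii) it is dominated at $y$, and is comparable to $Me^{qy}y^k$ with $M\in\mathcal M_1$ and $(q,k)\ne(0,0)$;
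- (iii) it is comparable to $M\Lambda$ with $M\in\mathcal M_1$.

If $y$ is a cut, then $\Lambda\asymp L_2$ or $L_3$, and all three types lie in $\mathcal M_3$. Otherwise $RG\asymp1$, and there are four possibilities.

- One sum has type (i). Then the value is in $\mathcal M_2$.
- Both have type (iii). Then $G\asymp\sqrt{G/R}\in\mathcal M_1$.
- Both have type (ii). Both grow towards $y$, so their exponents cannot cancel. Either $y$ has the form (15), or both exponents $q$ vanish and $y$ is comparable to a power of $L$. The value is in $\mathcal M_2$.
- The types are (ii) and (iii). The value is $M\Lambda^{\pm1}$, where $e^{qy}y^k\Lambda\in\mathcal M_1$. If $q\ne0$, then $y\asymp L$, $y\asymp L_2$ or $y\lesssim\log\Lambda$. Each gives $\Lambda\asymp L_2$ or $L_3$. If $q=0$, then $e^{\pm k\Lambda}\Lambda\in\mathcal M_2$, so again $\Lambda\in\mathcal M_3$.

Thus each nonzero $g_{ab}$ is comparable, along a subsequence, to an element of $\mathcal M_3$. Being a log-monomial, it has depth at most three. ∎

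## 8. Proof of Theorem B

Each example is a box of size $1\times6\times6$ with a channel attached to one face. We use three standard estimates.

- **(E1)** The means of $f$ over the box and over a part of a face of area $\gtrsim\varepsilon^2$ differ by $O((\mathcal D/\varepsilon)^{1/2})$. This follows from the trace embedding into $L^4$.
- **(E2)** In a fixed planar Lipschitz domain, a function vanishing on a boundary arc of length $\gtrsim\varepsilon^3$ satisfies $\int f^2\lesssim L\int|\nabla f|^2$.
- **(E3)** Around an edge, let $\psi$ equal $0$ at distance at most $\varepsilon^3$, equal $1$ at distance at least $\varepsilon^2$, and be linear in the logarithm of the distance in between. Its energy is $O(1/L)$ per unit length.

Let $\phi(x)$ be the mean of $f$ over the cross-section of the channel at $x$.

**The square root.** Attach the tube $(0,1)\times(0,\varepsilon)^2$ at $x=0$. The window is the part of the boundary within distance $\varepsilon^3$ of one long edge of the tube.

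We have $\varepsilon^2\int\phi'^2\le\mathcal D$, and (E2) gives $\int\phi^2\lesssim L\mathcal D$. Hence
$$\sup\phi^2\le\|\phi\|_2^2+2\|\phi\|_2\|\phi'\|_2\lesssim\varepsilon^{-1}\sqrt L\,\mathcal D .$$
By (E1), $T\lesssim\varepsilon^{-1}\sqrt L$. For the reverse bound, take $(1-x/(\varepsilon\sqrt L))_+$ in the tube and $1$ in the box, and multiply by $\psi$. The energy is $O(\varepsilon/\sqrt L)$.

**The double logarithm.** Use the funnel
$$\{\varepsilon<x<1,\quad\sqrt{\varepsilon x}<y<2x,\quad0<yz<\varepsilon x\}.$$
Its cross-section has area $S(x)=\varepsilon x\log(2\sqrt{x/\varepsilon})$. Parametrize the cross-section by
$$y=(\varepsilon x)^{(1-s)/2}(2x)^s,\qquad z=t\varepsilon x/y,\qquad(s,t)\in(0,1)^2.$$
The Jacobian is exactly $S(x)$, and $|\partial_xy|,|\partial_xz|\le2$. Therefore
$$\int S\phi'^2\lesssim\mathcal D,\qquad\int_\varepsilon^{x_1}\frac{dx}{S}=\frac2\varepsilon\log\frac{\log(2\sqrt{x_1/\varepsilon})}{\log2}.\tag{16}$$

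Attach the box at $x=1$, and let the window be the end $x=\varepsilon$. Then (16) and (E1) give $T\lesssim\varepsilon^{-1}L_2$. The function $\int_\varepsilon^xdx/S$, continued as a constant in the box, gives the reverse bound.

**The triple logarithm.** Attach the box to the same funnel at $x=\varepsilon$ instead. The window is the part of the boundary within distance $\varepsilon^3$ of the edge $\{y=\sqrt{\varepsilon x},\ z=0\}$.

Rescaled by $\sqrt{\varepsilon x}$, a cross-section becomes $\{1<y<Y,\ 0<z<1/y\}$ with $Y=2\sqrt{x/\varepsilon}$. Let $D_x$ be the planar energy of $f$ on it. The mean $g(y)$ over $z$ satisfies $\int g'^2dy/y\lesssim D_x$, so its squared oscillation is $O(Y^2D_x)$. Applying (E2) to the part $y<2$ gives
$$\phi(x)^2\lesssim(L+x/\varepsilon)D_x .$$

Hence some $x\in(\varepsilon L,2\varepsilon L)$ has $\phi(x)^2\lesssim\mathcal D/\varepsilon$. By (16),
$$\phi(\varepsilon)^2\lesssim\varepsilon^{-1}L_3\mathcal D,\qquad \sup\phi^2\lesssim\varepsilon^{-1}L_2\mathcal D.$$
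The funnel has volume $O(\varepsilon L)$, so (E1) gives $T\lesssim\varepsilon^{-1}L_3$.

Conversely, take the function that equals $1$ in the box and decreases linearly in $\int dx/S$ to $0$ at $x=\varepsilon\sqrt L$. Continue it by zero and multiply by $\psi$. Its energy is $O(\varepsilon/L_3+\varepsilon/\sqrt L)$, so $T\gtrsim\varepsilon^{-1}L_3$. ∎

## 9. Proof of Theorem C

Put
$$R_\varepsilon=\frac{\varepsilon^2}{\alpha(\alpha-2)V(\varepsilon)}.$$
In case (I), extend functions by zero to $\Omega$. Let $\bar f$ be the mean of $f$ over $\Omega$. We must show that $\sup\bar f^2/\mathcal D(f)\sim R_\varepsilon$.

**Lower bound.** Take $f=(1-(\varepsilon/|x|)^{\alpha-2})_+$. Then $\bar f\to1$, and regular variation of $V$ gives
$$\mathcal D(f)=(\alpha-2)^2\varepsilon^{2\alpha-4}\int_\varepsilon^\infty r^{2-2\alpha}\,dV(r)\sim1/R_\varepsilon .$$

**Two inequalities.** Uniformly for $f\in\mathsf H_\varepsilon$,
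$$\int_{\Omega\cap B_\varepsilon}f^2\le o(\varepsilon^2)\,\mathcal D(f),\qquad\int_\Omega\frac{(f-\bar f)^2}{|x|^2}\lesssim\mathcal D(f).\tag{17}$$

The first is trivial in case (I). In case (II), the zero extension of $f$ lies in $H^1(B_\varepsilon)$ and vanishes on more than half of that ball. The Sobolev–Poincaré and Hölder inequalities bound the integral by $CV(\varepsilon)^{2/n}\mathcal D(f)$, and $V(\varepsilon)^{2/n}=o(\varepsilon^2)$.

For the second we use the Lipschitz conic structure theorem [V3]. For small $r_0$, it gives a Lipschitz, locally bi-Lipschitz homeomorphism
$$\Psi:(0,r_0]\times(\Omega\cap\partial B_{r_0})\to\Omega\cap\overline{B_{r_0}},\qquad|\Psi(r,\omega)|=r,$$
such that $\Psi(r,\omega)\mapsto\Psi(sr,\omega)$ is $Cs$-Lipschitz for $0<s\le1$. The volume density therefore satisfies $J(sr,\omega)\lesssim s^{n-1}J(r,\omega)$. Since $n\ge3$,
$$\int_0^r\frac{J}{t^2}\,dt\ \int_r^{r_0}\frac{dt}J\lesssim1 .$$
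This is Muckenhoupt's condition [Mu] for the inequality $\int g^2r^{-2}J\lesssim\int g'^2J$ when $g(r_0)=0$. Apply it along each curve $\omega=\text{const}$ to a cutoff times $f-\bar f$. The Poincaré inequality, which holds on bounded connected subanalytic open sets [VV], controls the remaining terms.

**Almost radial curves.** Apply rectilinearization [CM, Theorem 1.5] to $|x|$ and the functions $2+x_i/|x|$. Up to a null set, $\Omega$ is then a finite disjoint union of images of diffeomorphisms $\Phi$, defined on bounded sets $D\times(0,1)^k$, with
$$|\Phi|=U\prod_js_j^{a_j},\qquad|\det D\Phi|=W\prod_js_j^{b_j-1},\qquad a_j\ge0,\ b_j>0 .$$
The functions $U$, $W$ and $\Phi/|\Phi|$ extend smoothly to the closure, and $U,W$ are positive there.

A chart with $a\ne0$ contributes $\asymp r^{\alpha'}|\log r|^{p-1}$ to $V(r)$. Here $\alpha'=\min_jb_j/a_j$, and $p$ is the number of minimizing indices. Keep the charts with $\alpha'=\alpha$, and number their variables so that $b_1/a_1=\alpha$. The other charts contribute $o(V(r))$. So does the part of a retained chart where $s_1$ is bounded below.

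Fix a small $\delta$ and a large $K$. Consider the curves $0<s_1<\delta$, indexed by the chart and the remaining variables. Along them $r=|\Phi|$ increases, and
$$\text{arclength}=(1+O(\delta))\,dr,\qquad\text{volume}=(1+O(\delta))\,r^{\alpha-1}dr\,d\nu$$
for a measure $\nu$ on the set of curves.

Let $\mathcal Z$ be the set of curves that reach radius $2K\varepsilon$. The volume of the other curves is comparable to that of their part $\delta/2<s_1<\delta$. This part lies in $B_{2K\varepsilon}$, so its volume is $o(V(\varepsilon))$. Consequently
$$\nu(\mathcal Z)\,\varepsilon^\alpha/\alpha=(1+O(\delta)+o(1))V(\varepsilon).\tag{18}$$

**Upper bound.** Choose a curve in $\mathcal Z$ according to normalized $\nu$. Independently choose $r_1\in((1-\delta)\varepsilon,\varepsilon)$ and $r_2\in(K\varepsilon,2K\varepsilon)$, with densities proportional to $r^{\alpha-1}$. Along almost every curve,
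$$(f(r_2)-f(r_1))^2\le\frac{r_1^{2-\alpha}}{\alpha-2}\int|\partial_rf|^2r^{\alpha-1}dr .$$
Averaging and using (18) gives
$$\mathbb E(f(r_2)-f(r_1))^2\le(1+O(\delta)+o(1))R_\varepsilon\mathcal D(f).$$
By (17) and (18),
$$\mathbb Ef(r_1)^2\le o(R_\varepsilon)\mathcal D(f),\qquad\mathbb E(f(r_2)-\bar f)^2\lesssim K^{2-\alpha}R_\varepsilon\mathcal D(f).$$
Apply the triangle inequality in $L^2$. Let $\varepsilon\to0$, and then $\delta\to0$ and $K\to\infty$. This gives $\bar f^2\le(1+o(1))R_\varepsilon\mathcal D(f)$, as required.

**The exponential law.** The test function above shows that $\lambda_1\to0$. The Poincaré inequality on $\Omega$ gives $\lambda_2\ge c>0$. It also shows that the normalized first eigenfunction tends to a constant in $L^2$. By the spectral theorem, the survival probability is $e^{-\lambda_1t}+o(1)$ uniformly in $t$, and $\lambda_1T\to1$. ∎

## References

[AKKL] H. Ammari, K. Kalimeris, H. Kang, H. Lee, Layer potential techniques for the narrow escape problem, *J. Math. Pures Appl.* 97 (2012).

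[Cao] J. Cao, Asymptotics of small eigenvalues on degenerations of Kähler manifolds, arXiv:2605.08023.

[Car] L. Carillo, Narrow escape problems beyond spherical holes: slits and tubes, arXiv:2610.26514.

[CF] X. Chen, A. Friedman, Asymptotic analysis for the narrow escape problem, *SIAM J. Math. Anal.* 43 (2011).

[Cl] R. Cluckers, Presburger sets and p-minimal fields, *J. Symbolic Logic* 68 (2003).

[CLNSV] L. Carillo, T. Lelièvre, T. Normand, G. Stoltz, U. Vaes, The narrow escape problem in arbitrary dimension, arXiv:2608.02212.

[CLR] G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, *Illinois J. Math.* 44 (2000).

[CM] R. Cluckers, D. J. Miller, Lebesgue classes and preparation of real constructible functions, *J. Funct. Anal.* 264 (2013); arXiv:1209.3439.

[DY] X. Dai, K.-I. Yoshikawa, Degeneration of Riemann surfaces and small eigenvalues of the Laplacian, arXiv:2509.06151.

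[FNO] V. Felli, B. Noris, R. Ognibene, Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region, *Calc. Var. PDE* 60 (2021).

[Gr] M. Gromov, Spectral geometry of semi-algebraic sets, *Ann. Inst. Fourier* 42 (1992).

[HS] D. Holcman, Z. Schuss, Brownian motion in dire straits, arXiv:1202.2775.

[LR] J.-M. Lion, J.-P. Rolin, Théorème de préparation pour les fonctions logarithmico-exponentielles, *Ann. Inst. Fourier* 47 (1997).

[Mo] F. Mosca, Green profiles and positive harmonic functions near isolated subanalytic singularities, arXiv:2611.37810.

[Mu] B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972).

[NTT] M. Nursultanov, J. C. Tzou, L. Tzou, On the mean first arrival time of Brownian particles on Riemannian manifolds, *J. Math. Pures Appl.* 150 (2021).

[P] W. Pawłucki, Lipschitz cell decomposition in o-minimal structures I, *Illinois J. Math.* 52 (2008).

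[RLL] V. Richardson, Y. H. Ling, S. D. Lawley, Yet another look at narrow escape through a tube, *SIAM J. Appl. Math.* 86 (2026).

[SSH] A. Singer, Z. Schuss, D. Holcman, Narrow escape, part III: Non-smooth domains and Riemann surfaces, *J. Stat. Phys.* 122 (2006).

[V1] G. Valette, Lipschitz triangulations, *Illinois J. Math.* 49 (2005).

[V2] G. Valette, Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures, arXiv:2110.05759.

[V3] G. Valette, On subanalytic geometry, arXiv:2507.23622.

[VV] A. Valette, G. Valette, Poincaré inequality on subanalytic sets, arXiv:2010.11529.

[W] A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996).
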